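\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{cond}[theorem]{Condition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Cov}{\mathbf{Cov}}
\newcommand{\Ber}{\mathrm{Ber}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Mean}{\textsf{Mean}}
\newcommand{\Ising}{\textsf{Ising}}
\newcommand{\Prod}{\textsf{Prod}}

\title{Tight Error--Complexity Tradeoffs for Robustly Learning\\ Binary Product Distributions and Ising Models}
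\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the Statistical Query (SQ) complexity of robustly learning binary product distributions and high-temperature Ising models as a function of the target error, up to constant factors in the exponent. Let $M$ be the dimension, $\eps$ the corruption rate, $L=\ln(1/\eps)$, and $1\le k\le\sqrt L$. Complexity $(M^k/\eps)^{\Theta(1)}$ is necessary and sufficient for error of order $\eps\sqrt L/k$ in estimating the mean of a product distribution, of order $\eps L/k^2$ in learning an Ising model, and of order $\eps(\sqrt L/k+L/(k^2\ln L))$ in learning a product distribution in total variation distance. The first two lower bounds improve those of Diakonikolas, Kane and Sun by a factor of $k$ in the error. The matching upper bounds hold for running time, and also under adaptive corruption of samples. In all three problems, the optimal error $O(\eps)$ costs $(M^{\sqrt L}/\eps)^{\Theta(1)}$.
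\end{abstract}

\section{Introduction}

\subsection{Background and Motivation}

\paragraph{The Cost of Optimal Error}
When an $\eps$-fraction of the data is corrupted, many high-dimensional models can still be learned to error $O(\eps)$ given unlimited computation. Known polynomial-time algorithms, beginning with~\cite{DKKLMS16}, typically lose a power of $\log(1/\eps)$. Lower bounds in the SQ model indicate that this loss is unavoidable, both for Gaussians~\cite{DKS17} and on the hypercube~\cite{DKS22}. They leave open how quickly the error can decrease as more resources are allowed. We answer this question for the discrete problems.

\paragraph{Statistical Queries and Contamination}
An SQ algorithm~\cite{Kearns98,FGR17} accesses a distribution $D$ by adaptively submitting functions $\phi$ with values in $[-1,1]$. For each one it receives $\E_D[\phi]$ up to an adversarial error of at most $\tau$, the \emph{tolerance}. Its \emph{complexity} is the number of queries divided by $\tau$. Algorithms may be randomized and must succeed with probability $2/3$.

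\begin{definition}[Contamination]
A distribution $D$ is an \emph{$\eps$-corruption} of $P$ if $\dtv(D,P)\le\eps$. Under \emph{strong contamination}, an adversary inspects independent samples from $P$ and replaces any $\eps$-fraction of them.
\end{definition}

\subsection{Problems Studied and Our Results}

Put $L=\ln(1/\eps)$ and fix $0<\eta<1$. We consider three problems on the $M$-dimensional hypercube, $M\ge2$. In each, the input is an $\eps$-corruption of an unknown $P$.
\begin{itemize}
\item \Mean: $P$ is a product distribution. Estimate its mean in $\ell_2$-norm.
\item \Ising: $P(x)\propto\exp(\sum_{i<j}\theta_{ij}x_ix_j)$ on $\{\pm1\}^M$, where $\theta$ is symmetric and $\sum_{j\ne i}|\theta_{ij}|\le1-\eta$ for all $i$. Learn $P$ in total variation distance.
\item \Prod: $P$ is a product distribution. Learn $P$ in total variation distance.
\end{itemize}
Each problem has a rate $\rho(k)$, given in the table. All entries are errors in units of $\eps$, up to constants. A lower bound at level $k$ means that complexity $M^{\Omega(k)}$ is required.

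\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|l|l}
 & $\rho(k)$ (this paper) & earlier lower bound & earlier algorithm\\ \hline
\Mean & $\sqrt L/k$ & $\sqrt L/k^2$ \cite{DKS22} & $\sqrt L$ \cite{DKKLMS16}\\
\Ising & $L/k^2$ & $L/k^3$ \cite{DKS22} & $L$ \cite{DKSS21}\\
\Prod & $\sqrt L/k+L/(k^2\ln L)$ & $L/\ln L$ for constant $k$ \cite{ADKL25} & $L$ \cite{ADKL25}
\end{tabular}
\end{center}

\begin{theorem}[Tight Tradeoffs]\label{thm:main}
There are $c,C,\eps_0>0$, depending only on $\eta$, such that the following holds for each of the three problems, all $0<\eps\le\eps_0$, and all integers $1\le k\le\sqrt L$.
\begin{itemize}
\item[(a)] If $M\ge L^2$, every SQ algorithm with error at most $c\,\eps\rho(k)$ makes at least $2^{\sqrt M}$ queries or uses tolerance below $\sqrt\eps\,M^{-(k+1)/10}$. For \Ising, this holds even for ferromagnetic models, that is, when all $\theta_{ij}\ge0$.
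\item[(b)] There is an SQ algorithm with error at most $C\eps\rho(k)$ whose complexity and running time are $\poly(M^k/\eps)$. The same error is achievable under strong contamination with $\poly(M^k/\eps)$ samples and time.
\end{itemize}
\end{theorem}

\begin{corollary}[Complexity at a Given Error]\label{cor:main}
There are constants $c',C'>0$ such that the following holds for $\eps\le\eps_0$, every $M\ge2$, and $C'\eps\le\delta\le c'\eps\rho(1)$. Define the real number $k^*$ by $\eps\rho(k^*)=\delta$. Then the least complexity of an SQ algorithm with error $\delta$ is $(M^{k^*}/\eps)^{\Theta(1)}$.
\end{corollary}

Thus $k^*=\eps\sqrt L/\delta$ for \Mean\ and $k^*=\sqrt{\eps L/\delta}$ for \Ising. Above this range of $\delta$, part (b) with constant $k$ gives polynomial time. Errors below a small multiple of $\eps$ are information-theoretically impossible. We do not determine the constants in the exponents.

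\paragraph{Comparison with Earlier Work}
The closest results are Theorems 4.3 and 5.4 of~\cite{DKS22}, which give $2^{\Omega(M^{2/5})}M^{-(k+1)/5}$ queries or tolerance of order $\sqrt\delta M^{-(k+1)/10}$ at the errors $\delta$ in the table. For error $O(\eps)$ they yield $M^{\Omega(L^{1/4})}$ for \Mean\ and $M^{\Omega(L^{1/3})}$ for \Ising. The correct exponent is $\Theta(\sqrt L)$ in both cases.

For \Prod, the bounds of~\cite{ADKL25} differ by a factor of $\ln L$ at the polynomial-time end. Part (b) with $k=1$ closes this gap. At error $\eps L/(t\ln L)$, their construction matches $\widetilde\Omega(\log t)$ moments, while ours matches $\Omega(\sqrt t)$.

For the mean of a Gaussian, \cite{DKS17} achieves error $O(\eps)$ in time $O_\eps(M^{O(\sqrt L)})$ and proves a lower bound of $M^{\Omega(L^{1/4})}$. We know of no earlier algorithm for \Ising\ that achieves error $O(\eps)$ in quasi-polynomial time.

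\subsection{Technical Overview}

Both parts of Theorem~\ref{thm:main} concern one quantity: how fast the expectation of a degree-$k$ polynomial can change with the model parameters, if the polynomial is bounded outside an event of probability $\poly(\eps)$. The answer is of order $1/\rho(k)$.

\paragraph{Lower Bounds}
We use the hidden junta framework of~\cite{DKS22}, but replace its Legendre construction by duality, a tool used for other SQ lower bounds in~\cite{DKPZ21}. The inequalities of Bernstein and Markov bound the quantity above. The Hahn--Banach theorem then gives a small signed perturbation that cancels $k$ moments. For \Prod\ we start from the sparse instance of~\cite{ADKL25}.

\paragraph{Algorithms}
A coarse estimate with error $O(\sqrt\eps)$ lets us linearize the model at a cost of $O(\eps)$ in total variation. We then minimize a polynomial proxy for total variation distance, which is a convex--concave problem. This combines minimum distance estimation~\cite{DL88,GLYZ19} with the use of nonnegative polynomials to detect outliers~\cite{DKS18,KSV24}.

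The main difficulty is to construct bounded polynomials that respond to an arbitrary quadratic form $F=x^\top Hx-\E[x^\top Hx]$. Since $F$ ranges over an interval of length about $L$, a Chebyshev polynomial in $F$ has slope only $k/L$, whereas we need $k^2/L$. We instead express the large-eigenvalue part of $F$ as the Schur complement of a matrix that is \emph{affine} in $x$ and has norm $O(\sqrt L)$. We then apply the univariate polynomial to this matrix.

\section{Preliminaries}

\paragraph{Notation}
The letters $c,C$ denote positive constants that depend only on $\eta$ and may change between occurrences. Throughout, $\eps$ is sufficiently small and $1\le k\le\sqrt L$. We identify distributions with their mass functions, so $\dtv(P,Q)=\frac12\|P-Q\|_1$. The uniform distribution is $U$. We use $\{\pm1\}^M$ for \Mean\ and \Ising, and $\{0,1\}^M$ for \Prod.

\paragraph{Polynomials}
The following inequalities are classical.

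\begin{fact}[\cite{BE95}; {\cite[Chapter 9]{OD14}}]\label{fact:poly}
(i) Let $p$ be a univariate polynomial of degree at most $k$ with $|p|\le1$ on $[-1,1]$. Then $|p'(0)|\le k$, $|p''(0)|\le k^2$, $|p'|\le k^2$ on $[-1,1]$, and $|p(u)|\le(2|u|)^k$ for $|u|\ge1$.
(ii) Let $p$ have degree at most $k$ on $\{\pm1\}^m$. Then $\|p\|_{L^4(U)}\le3^{k/2}\|p\|_{L^2(U)}$ and $\|p\|_{L^2(U)}\le e^k\|p\|_{L^1(U)}$.
\end{fact}

\paragraph{Two Exponential Families}
For $d=1$, let $T(x)=x$ and $\Omega=[-1,1]^M$. For $d=2$, let $T(x)=(x_ix_j)_{i<j}$ and let $\Omega$ be the convex set of parameters allowed in \Ising. Let $P_\theta(x)\propto e^{\langle\theta,T(x)\rangle}$. Given a base point $\theta$, write $f_h=\langle h,T-\E_{P_\theta}T\rangle$.

\begin{fact}\label{fact:ising}
For $\theta\in\Omega$ we have $cI\preceq\Cov_{P_\theta}(T)\preceq CI$, and $P_\theta$ can be sampled to total variation error $\zeta$ in time $\poly(M/\zeta)$. If $d=2$, then $\E[xx^\top]\preceq CI$, and for every symmetric matrix $A$,
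\begin{equation}\label{eq:hw}
P_\theta\big(|x^\top Ax-\E[x^\top Ax]|\ge t\big)\le2\exp\big(-c\min\{t^2/\|A\|_F^2,\ t/\|A\|_\op\}\big).
\end{equation}
\end{fact}

The case $d=1$ is immediate. For $d=2$, the bounds on $\Cov(T)$ and the sampler (Glauber dynamics) are in~\cite{DKSS21}. The remaining claims follow from~\cite[Theorem 2.2 and Example 2.5]{AKPS19}. The diagonal of $A$ contributes a constant, and deleting it at most doubles $\|A\|_\op$.

\begin{lemma}\label{lem:lin}
If $\theta,\theta+h\in\Omega$, then $\|P_{\theta+h}-P_\theta\|_1\le C\|h\|_2$ and $\|P_{\theta+h}-P_\theta(1+f_h)\|_1\le C\|h\|_2^2$.
\end{lemma}
\begin{proof}
Let $P_t=P_{\theta+th}$ and $\phi_t=\langle h,T-\E_{P_t}T\rangle$. The first two derivatives of $P_t$ are $P_t\phi_t$ and $P_t(\phi_t^2-\E_{P_t}\phi_t^2)$. Apply Taylor's formula and the bound $\E_{P_t}\phi_t^2\le C\|h\|_2^2$.
\end{proof}

\paragraph{Unbalanced Products}
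Let $\Ber_\nu$ be the product distribution on $\{0,1\}^M$ with mean $\nu$. For $\nu\in(0,2/3]^M$, following~\cite{ADKL25}, we use a norm adapted to $\nu$:
\[
V_\nu=\Big\{v:\|v\|_\infty\le1,\ \sum_i\nu_iv_i^2\le1\Big\},\qquad\|u\|_\nu=\max_{v\in V_\nu}\langle v,u\rangle .
\]
In this setting, put $f_u=\sum_iu_i(x_i-\nu_i)/(\nu_i(1-\nu_i))$.

\begin{lemma}\label{lem:prod}
Let $Q=Q_0=\Ber_\nu$, and let $Q_i$ be $Q$ conditioned on $x_i=1$.
\begin{itemize}
\item[(i)] For every function $r$, $\ |\E_Q[f_ur]|\le6\|u\|_\nu\max_{0\le i\le M}\|r\|_{L^2(Q_i)}$.
\item[(ii)] If $\nu+u\in[0,2/3]^M$, then $\|\Ber_{\nu+u}-Q(1+f_u)\|_1\le C\|u\|_\nu^2$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Scale $r$ so that the maximum is $1$. We have $\E_Q[f_ur]=\langle u,v\rangle$, where $v_i=(\E_{Q_i}r-\E_Qr)/(1-\nu_i)$. Then $|v_i|\le6$, and Bessel's inequality gives $\sum_i\nu_i(1-\nu_i)v_i^2\le1$. Hence $v\in6V_\nu$.

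(ii) Since $V_\nu$ is an intersection of two unit balls, duality gives $u=a+b$ with $\|a\|_1\le\|u\|_\nu$ and $\sum_ib_i^2/\nu_i\le\|u\|_\nu^2$. For $0\le t<1$, put $\mu=\nu+tu$ and $\xi_i=(x_i-\mu_i)/(\mu_i(1-\mu_i))$. The second derivative of $\Ber_\mu$ in $t$ is $\Ber_\mu\cdot\sum_{i\ne j}u_iu_j\xi_i\xi_j$. Under $\Ber_\mu$ the $\xi_i$ are independent and centered, with $\E|\xi_i|=2$ and $\E\xi_i^2\le3/((1-t)\nu_i)$. With $\beta^2=\sum_ib_i^2\E\xi_i^2$, the second derivative therefore has $\ell_1$-norm at most
\[
4\|a\|_1^2+4\|a\|_1\beta+\sqrt2\beta^2\le C\|u\|_\nu^2/(1-t).
\]
The factor $1-t$ cancels against the weight in Taylor's integral remainder.
\end{proof}

We also use Bennett's inequality. A sum $X$ of independent centered variables bounded by $b$, with total variance at most $w$, satisfies
\begin{equation}\label{eq:bennett}
\Pr[|X|\ge t]\le2\exp\Big(-\frac{t}{2b}\ln\big(1+tb/w\big)\Big).
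\end{equation}

\section{A Generic Lower Bound and a Generic Algorithm}

\subsection{Hidden Juntas}

Let $Q$ have independent, identically distributed, nonconstant binary coordinates, and let $m=\lfloor M^{3/4}\rfloor$.

\begin{cond}[Moment Matching]\label{cond:match}
The function $a$ of $m$ coordinates is symmetric and satisfies $a\ge-1$, $\E_Q[a^2]\le\eps/2$, and $\E_Q[ap]=0$ for every polynomial $p$ of degree at most $k$.
\end{cond}

For $S\subseteq[M]$ with $|S|=m$, put $a_S(x)=a(x_S)$. Then $D_S=Q\cdot(1+a_S)$ is a distribution. The next proposition is a variant of~\cite[Proposition 3.10]{DKS22}, and its last step is the argument of~\cite{FGR17}.

\begin{proposition}\label{prop:lb}
Assume Condition~\ref{cond:match} and $M\ge L^2$. With tolerance $\tau=\sqrt\eps M^{-(k+1)/10}$, distinguishing $Q$ from an unknown $D_S$ takes at least $2^{\sqrt M}$ queries.
\end{proposition}
\begin{proof}
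Two random $m$-sets share at least $r=\lceil6\sqrt M\rceil$ elements with probability at most $\binom mr(m/M)^r\le(e/6)^r\le2^{-6\sqrt M}$. So there are $n=\lfloor2^{3\sqrt M}\rfloor$ sets whose pairwise intersections have size at most $6\sqrt M\le mM^{-1/5}$.

In the orthonormal product basis of $L^2(Q)$, the coefficient of $a$ at a set of size $j$ is some $\alpha_j$, with $\alpha_j=0$ for $j\le k$. For distinct $S,S'$ in our family,
\[
0\le\E_Q[a_Sa_{S'}]=\sum_{j>k}\binom{|S\cap S'|}{j}\alpha_j^2\le\Big(\frac{|S\cap S'|}{m}\Big)^{k+1}\E_Q[a^2]\le\tau^2/2 .
\]
Suppose a query $\phi$ has $|\E_Q[\phi a_S]|>\tau$ for $b$ of the sets. Applying Cauchy--Schwarz to the signed sum of these $a_S$ gives $b^2\tau^2\le b\eps/2+b^2\tau^2/2$. Thus $b\le M^{(k+1)/5}$.

Answer every query by $\E_Q\phi$. For a random $S$ in the family, a successful algorithm must, with probability at least $1/3$, ask a query for which this answer is invalid under $D_S$. This takes $nM^{-(k+1)/5}/3\ge2^{\sqrt M}$ queries, because $k\le M^{1/4}$ and $M$ is large.
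\end{proof}

\subsection{A Convex Minimum Distance Estimator}\label{sec:alg}

Suppose we know a distribution $Q$, a list $\cQ\ni Q$ of distributions, a compact convex set $\cH$ in a normed space, and a linear map $h\mapsto f_h$ with $\E_Qf_h=0$. Put $\|r\|_*=\max_{Q'\in\cQ}\|r\|_{L^2(Q')}$, and fix a constant $C_0\ge1$.

\begin{definition}[Saturation]\label{def:sat}
A polynomial $q$ of degree at most $4k$ is a \emph{$(\sigma,\kappa)$-saturation} of a function $F$ if there are functions $N$, with values in $[1,2M]$, and $E\ge0$ such that for every $Q'\in\cQ$:
\begin{itemize}
\item[(S1)] $|q|\le4(2N)^{2k}$ everywhere, and $|q|\le4$ where $N=1$;
\item[(S2)] $Q'(N>u)\le8\eps^{20u}$ for all $u\ge1$;
\item[(S3)] $|q-\sigma F|\le\kappa\sigma E$ where $N=1$, and $\|E\|_{L^4(Q')}+\|F\|_{L^4(Q')}\le C_0$.
\end{itemize}
We call $\sigma$ the \emph{slope}.
\end{definition}

\begin{cond}[Local Model]\label{cond:local}
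\leavevmode
\begin{itemize}
\item[(i)] $\|h\|\le1$ on $\cH$, and $|\E_Q[f_hr]|\le C_0\|h\|\,\|r\|_*$ for all $h$ and $r$.
\item[(ii)] Some $h^*\in\cH$ satisfies $\|P-Q(1+f_{h^*})\|_1=O(\eps)$.
\item[(iii)] For every $h\ne0$, some function $F$ with $\E_Q[Ff_h]\ge\|h\|/C_0$ has a $(\sigma,\kappa)$-saturation.
\end{itemize}
\end{cond}

Let $\cP$ be the set of multilinear polynomials of degree at most $8k$ with $\|p\|_{L^2(U)}\le(4M)^{4k}$. Write $\bar p=\min\{1,\max\{0,p\}\}$. For an $\eps$-corruption $D$ of $P$, define
\[
\Phi(h,p)=\E_D[\min\{p,1\}]-\E_Q[(1+f_h)p]-\eps^{-1}\|p-\bar p\|_*^2 .
\]
This is affine in $h$. It is concave in $p$, since $|p-\bar p|$ is the distance from $p$ to $[0,1]$. Our estimator is any $\hat h\in\cH$ that minimizes $\max_{p\in\cP}\Phi(h,p)$ to within $\eps$. Appendix~\ref{app:impl} shows how to compute it.

\begin{proposition}\label{prop:alg}
Assume Condition~\ref{cond:local} with $\eps\le\sigma\le\kappa$, where $\kappa$ is sufficiently small in terms of $C_0$. Then $\|\hat h-h^*\|=O(\eps/\sigma)$.
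\end{proposition}
\begin{proof}
The only property of $D$ that we use is the following consequence of (ii):
\begin{equation}\label{eq:close}
\big|\E_D\bar p-\E_Q[(1+f_{h^*})\bar p]\big|=O(\eps)\qquad\text{for all }p\in\cP .
\end{equation}
For $p\in\cP$ and $t=\|p-\bar p\|_*$, the inequality $\min\{p,1\}\le\bar p$, together with \eqref{eq:close} and (i), gives
\[
\Phi(h^*,p)\le O(\eps)+(1+C_0)t-t^2/\eps\le O(\eps).
\]
Hence $\max_{p\in\cP}\Phi(\hat h,p)\le O(\eps)$.

Let $h=h^*-\hat h\neq0$, take $F,q,N,E$ from (iii), and set
\[
g=(4+q)^2/64=1/4+q/8+q^2/64 .
\]
By (S1), $0\le g\le(2N)^{4k}$, so $g\in\cP$. Also $g\le1$ where $N=1$. Since $(2j+2)^{8k}\le4^{8jk}\le\eps^{-12j}$ for $j\ge1$, property (S2) gives
\[
\|g\mathbf 1_{N>1}\|_*^2\le\sum_{j\ge1}(2j+2)^{8k}\cdot8\eps^{20j}\le\eps^4 .
\]
Thus $\min\{g,1\}=\bar g$ and $\|g-\bar g\|_*\le\eps^2$. By \eqref{eq:close} and (i), $\Phi(h^*,g)\ge-O(\eps)$.

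Let $r=g-1/4-\sigma F/8$. Where $N=1$, (S3) and $\sigma\le\kappa\le1$ give $|r|\le\kappa\sigma(E+(|F|+E)^2)$. The region $N>1$ contributes $O(C_0\eps^2)$ to $\|r\|_*$, by the last display and Cauchy--Schwarz. As $\eps^2\le\kappa\sigma$, we get $\|r\|_*=O(C_0^2\kappa\sigma)$. By (i) and (iii),
\[
\E_Q[gf_h]\ge\sigma\|h\|\Big(\frac1{8C_0}-O(C_0^3\kappa)\Big)\ge\frac{\sigma\|h\|}{16C_0}.
\]
Finally, $O(\eps)\ge\Phi(\hat h,g)=\Phi(h^*,g)+\E_Q[gf_h]\ge\sigma\|h\|/(16C_0)-O(\eps)$.
\end{proof}

\section{Tight Bounds for Product Means and Ising Models}\label{sec:exp}

We treat \Mean\ ($d=1$) and \Ising\ ($d=2$) together, so that $\rho(k)=(\sqrt L/k)^d$. Let $e_j$ be the $j$th elementary symmetric polynomial in $m$ variables. Note that $M\ge L^2$ implies $m\ge L$. We need two propositions, proved in Sections~\ref{sec:match} and~\ref{sec:sat}.

\begin{proposition}\label{prop:match}
Let $m\ge L$, let $\delta=c\eps(\sqrt L/k)^d$ with $c$ small, and let $f=\delta\binom md^{-1/2}e_d$. Some function $a$ satisfies Condition~\ref{cond:match} for $Q=U$ and has $\|a-f\|_{L^1(U)}\le\eps$.
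\end{proposition}

\begin{proposition}\label{prop:sat}
Let $\theta\in\Omega$, $\cQ=\{P_\theta\}$ and $\|h\|_2=1$. For every sufficiently small constant $\kappa$, the function $f_h$ has a $(\sigma,\kappa)$-saturation with $\kappa\ge\sigma=\Omega(\kappa(k/\sqrt L)^d)$. The slope does not depend on $h$, and $C_0$ does not depend on $\kappa$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main} for \Mean\ and \Ising]
(a) Let $h_S$ equal $\delta\binom md^{-1/2}$ on the coordinates ($d=1$) or pairs ($d=2$) inside $S$, and zero elsewhere. It is nonnegative and has norm $\delta$. For $d=2$ its row sums are at most $2\delta$. So $h_S\in\Omega$ in both cases. Lemma~\ref{lem:lin} at $\theta=0$ and Proposition~\ref{prop:match} give
\[
\|D_S-P_{h_S}\|_1\le\eps+C\delta^2\le2\eps ,
\]
so $D_S$ is an $\eps$-corruption of $P_{h_S}$. By Lemma~\ref{lem:lin} and Fact~\ref{fact:poly}(ii), $\|P_{h_S}-U\|_1\ge e^{-2}\delta-C\delta^2$. For $d=1$, the mean of $P_{h_S}$ has norm at least $\delta/2$. Since $U$ is itself a valid model, a learner whose error is a small multiple of $\delta$ distinguishes $U$ from $D_S$. Now apply Proposition~\ref{prop:lb}.

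(b) For \Mean, first multiply each coordinate of the data by an independent sign with mean $1/2$. This halves the mean and does not increase the corruption. So in both problems we may assume $P=P_{\theta^*}$ with $\theta^*\in\Omega$.

Lemma~\ref{lem:warm}(a) gives $\nu$ with $\|\nu-\E_PT\|_2=O(\sqrt\eps)$. Compute $\theta_0\in\Omega$ maximizing $\langle\theta,\nu\rangle-\ln\sum_xe^{\langle\theta,T(x)\rangle}$ to within $\eps$. This objective is strongly concave by Fact~\ref{fact:ising}, and its gradient at $\theta^*$ is $\nu-\E_PT$. Therefore
\[
-\eps\le O(\sqrt\eps)\|\theta_0-\theta^*\|_2-c\|\theta_0-\theta^*\|_2^2,
\]
which gives $\|\theta_0-\theta^*\|_2\le C\sqrt\eps$.

Take $Q=P_{\theta_0}$, $\cQ=\{Q\}$, the Euclidean norm, and $\cH=\{h:\|h\|_2\le C\sqrt\eps,\ \theta_0+h\in\Omega\}$. Condition~\ref{cond:local}(i) follows from Cauchy--Schwarz and Fact~\ref{fact:ising}. Part (ii) follows from Lemma~\ref{lem:lin}, with $h^*=\theta^*-\theta_0$. Part (iii) holds with $F=f_h/\|h\|_2$, by Fact~\ref{fact:ising} and Proposition~\ref{prop:sat}.

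By Proposition~\ref{prop:alg}, $\hat\theta=\theta_0+\hat h$ satisfies $\|\hat\theta-\theta^*\|_2=O(\eps\rho(k))$. For \Ising, output $P_{\hat\theta}$ and apply Lemma~\ref{lem:lin}. For \Mean, output $(2\tanh\hat\theta_i)_i$.
\end{proof}

\section{Tight Bounds for Product Distributions in Total Variation}

Put $J=\lfloor L/(8\ln L)\rfloor$. The next two propositions are also proved in Sections~\ref{sec:match} and~\ref{sec:sat}.

\begin{proposition}\label{prop:match2}
Let $m\ge L$, $k^2\le J/2$, and $\delta=c\eps J/k^2$ with $c$ small. Let $Q$ have all coordinate means $1/m$, and put $K=\sum_{i\le m}x_i$ and $f=\delta(K-1)/(1-1/m)$. Some function $a$ satisfies Condition~\ref{cond:match} and has $\|a-f\|_{L^1(Q)}\le\eps$.
\end{proposition}

\begin{proposition}\label{prop:sat2}
Let $\cQ=\{Q_0,\dots,Q_M\}$ be as in Lemma~\ref{lem:prod}, and let $v\in V_\nu$. For every sufficiently small constant $\kappa$, the function $\langle v,x-\nu\rangle$ has a $(\sigma,\kappa)$-saturation with $\kappa\ge\sigma=\Omega(\kappa\min\{k/\sqrt L,\ k^2\ln L/L\})$. The slope does not depend on $v$, and $C_0$ does not depend on $\kappa$.
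\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main} for \Prod]
(a) The instance of Section~\ref{sec:exp} with $d=1$ is separated from $U$ in total variation, so it gives the term $\sqrt L/k$. If $k^2>J/2$, this term is already $\Omega(\rho(k))$.

Otherwise, use Proposition~\ref{prop:match2}. Let $P_S$ be obtained from $Q=\Ber_\nu$ by raising the means in $S$ to $(1+\delta)/m$. The change of mean $u$ has $\|u\|_\nu\le\delta$ and $f_u=f(x_S)$. By Lemma~\ref{lem:prod}(ii), $D_S$ is an $\eps$-corruption of $P_S$. The event $x_S=0$ shows that $\dtv(P_S,Q)=\Omega(\delta)$. Proposition~\ref{prop:lb} now gives the term $L/(k^2\ln L)$.

(b) Estimate each coordinate mean of $D$ to within $\eps$, and flip the coordinates whose estimate exceeds $1/2$. Then $P=\Ber_\mu$ with $\mu\in[0,0.6]^M$. Lemma~\ref{lem:warm}(b) gives $\nu\in[\eps/M,2/3]^M$ with $\|\mu-\nu\|_\nu\le C\sqrt\eps$. Take $Q=\Ber_\nu$, $\cQ=\{Q_0,\dots,Q_M\}$, the norm $\|\cdot\|_\nu$, and
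\[
\cH=\{u:\|u\|_\nu\le C\sqrt\eps,\ \nu+u\in[0,2/3]^M\}.
\]
Lemma~\ref{lem:prod} gives parts (i) and (ii) of Condition~\ref{cond:local}, with $h^*=\mu-\nu$. For (iii), given $u$, choose $v\in V_\nu$ attaining $\|u\|_\nu$. Then $F=\langle v,x-\nu\rangle$ has $\E_Q[Ff_u]=\|u\|_\nu$, and Proposition~\ref{prop:sat2} applies.

Thus $\|\hat h-h^*\|_\nu=O(\eps\rho(k))$. By both parts of Lemma~\ref{lem:prod}, with $r$ a sign function in part (i),
\[
\|\Ber_{\nu+\hat h}-P\|_1\le6\|\hat h-h^*\|_\nu+O(\eps)=O(\eps\rho(k)).\qedhere
\]
\end{proof}

\section{Proofs of the Moment-Matching Propositions}\label{sec:match}

\begin{proof}[Proof of Proposition~\ref{prop:match}]
Norms of functions are taken under $U$. By Fact~\ref{fact:poly}(i), the functional that extracts the coefficient of $u^d$ from a polynomial of degree at most $k$ has norm at most $k^d$ with respect to the supremum norm on $[-1,1]$. By Hahn--Banach, there is a signed measure $\omega$ on $[-1,1]$, of total variation at most $k^d$, with $\int u^j\,d\omega=\mathbf 1_{j=d}$ for $0\le j\le k$.

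Let $t=\sqrt{L/(28m)}$ and $\ell_u=\prod_{i\le m}(1+utx_i)=\sum_j(ut)^je_j$. For $|u|\le1$ we have $\|\ell_u\|_1=1$ and $\|\ell_u\|_4^4\le(1+7t^2)^m\le\eps^{-1/4}$. Define
\[
r=\delta\,t^{-d}\binom md^{-1/2}\int\ell_u\,d\omega(u).
\]
Then $r$ and $f$ have the same Fourier coefficients in degrees at most $k$. Moreover, $\delta(k/t)^d\binom md^{-1/2}\le56c\eps\le\eps/4$. Hence $\|r\|_1\le\eps/4$ and $\|r\|_4\le\eps^{15/16}$. So $a_0=f-r$ is orthogonal to all polynomials of degree at most $k$, and $\|a_0\|_4\le3\delta+\eps^{15/16}\le\eps^{7/8}$.

It remains to enforce $a\ge-1$ without changing these coefficients. Let $b=a_0\mathbf 1_{|a_0|>1/2}$, so that $\|b\|_2\le2\|a_0\|_4^2\le2\eps^{7/4}$. For $p$ of degree at most $k$, Fact~\ref{fact:poly}(ii) gives
\[
|\E[bp]|\le2\eps^{7/4}e^k\|p\|_1\le\eps^{3/2}\|p\|_1 .
\]
By Hahn--Banach, some $b'$ with $\|b'\|_\infty\le\eps^{3/2}$ has $\E[b'p]=\E[bp]$ for all such $p$. Averaging over permutations makes $b'$ symmetric.

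Now $a=a_0-b+b'$ is symmetric and orthogonal to all polynomials of degree at most $k$. It satisfies $|a|\le1$, $\|a\|_2^2\le4\eps^{7/4}\le\eps/2$, and $\|a-f\|_1\le\eps/4+2\eps^{7/4}+\eps^{3/2}\le\eps$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:match2}]
Let $p$ be univariate of degree at most $k$, with $|p|\le1$ on $\{0,\dots,J\}$. Let $A$ and $A'$ be the maxima of $|p|$ and $|p'|$ on $[0,J]$. Then $A\le1+A'/2$, and Fact~\ref{fact:poly}(i) gives $A'\le2k^2A/J\le A$. Hence $A\le2$ and $A'\le4k^2/J$. For $t\ge J$, the same fact gives $|p'(t)|\le A'(4t/J)^k\le A'e^{2t}$. Thus $|p(K)-p(0)|\le(4k^2/J)Ke^{2K}$.

Since $\E_Qf=0$ and $\E_Qe^{4K}\le\exp(e^4)$, we obtain $|\E_Q[fp(K)]|\le C\delta k^2/J\le\eps$. By Hahn--Banach, there is a signed measure $\omega$ on $\{0,\dots,J\}$, of total variation at most $\eps$, with $\sum_j\omega(j)p(j)=\E_Q[fp(K)]$ for all $p$ of degree at most $k$.

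Let $\pi(j)=Q(K=j)$ and $a=f-\omega(K)/\pi(K)$. For $j\le J$ we have $\pi(j)\ge J^{-J}/4\ge\eps^{1/8}/4$, so $|a-f|\le4\eps^{7/8}$ pointwise. Since $f\ge-2\delta$ and $\|f\|_{L^2(Q)}\le2\delta$, we get $a\ge-1$ and $\E_Qa^2\le\eps/2$. Also $\|a-f\|_{L^1(Q)}\le\eps$. Finally, $a$ is symmetric and orthogonal to polynomials of degree at most $k$ in $K$. By symmetrization, it is orthogonal to all polynomials of degree at most $k$ in $x$.
\end{proof}

\section{Construction of the Saturations}\label{sec:sat}

\subsection{Saturating a Quadratic Form}

Let $\mathcal T_k$ be the Chebyshev polynomial of degree $k$, and define
\[
\psi(u)=\frac{1-\mathcal T_k(1-2u^2)}{2ku}.
\]
This is a polynomial of degree $2k-1$. For $u=\sin\phi$ with $|\phi|\le\pi/2$, it equals $\sin^2(k\phi)/(ku)$. We have $|\sin k\phi|\le\min\{1,k|u|\}$, and Taylor's theorem gives $|\sin k\phi-ku|\le k^2\phi^2\le3k^2u^2$. Therefore
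\begin{equation}\label{eq:psi}
|\psi(u)|\le1,\qquad|u\psi(u)|\le1/k,\qquad|\psi(u)-ku|\le6k^2u^2\qquad\text{for }|u|\le1 .
\end{equation}
For $|u|\ge1$, Fact~\ref{fact:poly}(i) gives $|\psi(u)|\le(2|u|)^{2k}$.

\begin{lemma}\label{lem:quad}
Let $R\ge k$, $s=k/R$, and $0<\alpha\le\kappa\le1$. Let $H$ be symmetric with $\alpha^2\|H\|_\op\le\kappa s^2$. Write $H=H_1+H_2$, where $H_2$ is the spectral part with eigenvalues of magnitude above $\lambda_0=2/(\alpha R)$. Let $\Pi$ be the projection onto the range of $H_2$. Let $F_j=x^\top H_jx-a_j$, where $|a_2|\le R/(2\alpha)$, and put
\[
N=\max\{1,\ \alpha|F_1|/R,\ 2\|\Pi x\|_2/R\}.
\]
There is a polynomial $q(x)$ of degree at most $4k$ with $|q|\le2(2N)^{2k}$ such that, wherever $N=1$, we have $|q|\le2$ and
\[
|q-s\alpha(F_1+F_2)|\le C\kappa\,s\alpha\,\big(1+|F_1|+|F_2|+\|H_2x\|_2\big)^3 .
\]
\end{lemma}
\begin{proof}
Let $q_1=\psi(\alpha F_1/R)$. Then $|q_1|\le(2N)^{2k}$. Where $N=1$, \eqref{eq:psi} gives $|q_1|\le1$ and $|q_1-s\alpha F_1|\le6s^2\alpha^2F_1^2\le6\kappa s\alpha F_1^2$.

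Let $y=\Pi x$, and let $G$ be the restriction of $\alpha H_2$ to the range of $H_2$. On $\R\oplus\operatorname{range}(H_2)$, define
\[
W=\begin{pmatrix}-\alpha a_2&y^\top\\ y&-G^{-1}\end{pmatrix},\qquad e=(1,0),\qquad\Psi=\psi(W/R),\qquad q_2=e^\top\Psi e .
\]
Since $W$ is affine in $x$, the polynomial $q_2$ has degree at most $2k$. Both diagonal blocks have norm at most $R/2$, so $\|W\|_\op\le R/2+\|y\|_2\le RN$. Hence $|q_2|\le(2N)^{2k}$.

Now assume $N=1$. By \eqref{eq:psi}, $\|\Psi\|_\op\le1$ and $\|\Psi W\|_\op\le1/s$. In particular $|q_2|\le1$. Put $z=(0,Gy)$, $z'=(0,G^2y)$ and $w=e+z$. Direct multiplication gives
\[
Ww=\alpha F_2\,e,\qquad Wz'=\|z\|_2^2\,e-z,\qquad\text{and so}\qquad(1+\|z\|_2^2)\,e=w+Wz'.
\]
It follows that
\[
(1+\|z\|_2^2)^2q_2=w^\top\Psi w+2w^\top\Psi Wz'+(Wz')^\top\Psi Wz'.
\]
Let $\xi=\|H_2x\|_2$. Then $\|z\|_2=\alpha\xi$ and $\|z'\|_2\le\alpha^2\|H\|_\op\xi\le\kappa s^2\xi$. Using $w^\top Ww=\alpha F_2$, \eqref{eq:psi}, and the fact that $\Psi$ commutes with $W$, we bound the three terms:
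\begin{align*}
|w^\top\Psi w-s\alpha F_2|&\le6s^2\|Ww\|_2^2\le6\kappa s\alpha F_2^2,\\
|w^\top\Psi Wz'|&\le\|Ww\|_2\|z'\|_2\le\kappa s\alpha|F_2|\xi,\\
|(Wz')^\top\Psi Wz'|&\le\|Wz'\|_2\|z'\|_2/s\le\kappa s\alpha(\xi^2+\xi^3).
\end{align*}
Divide by $(1+\|z\|_2^2)^2$, and use $1-(1+\|z\|_2^2)^{-2}\le2\|z\|_2^2\le2\kappa\xi^2$. This gives $|q_2-s\alpha F_2|\le C\kappa s\alpha(1+|F_2|+\xi)^3$. Take $q=q_1+q_2$.
\end{proof}

In the next two proofs, $\Lambda$ is a large constant that does not depend on $\kappa$, and $\eps$ is small in terms of both. In every application, $|F_1|\le2M$ and $\|x\|_2\le\sqrt M$, so $N\le2M$.

\subsection{Proof of Proposition~\ref{prop:sat}}

Let $R=\Lambda\sqrt L$ and $s=k/R$.

For $d=1$, take $q=\psi(\kappa f_h/R)$, $N=\max\{1,|f_h|/R\}\le2M$, $\sigma=\kappa s$ and $E=6f_h^2$. Properties (S1)--(S3) follow from the bounds on $\psi$ and Hoeffding's inequality.

For $d=2$, write $f_h=x^\top Hx-\E[x^\top Hx]$, where $\|H\|_F\le1$. We apply Lemma~\ref{lem:quad} with $\alpha=\kappa s$ and $a_j=\E[x^\top H_jx]$. The matrix $H_2$ has rank at most $\lambda_0^{-2}$ and trace norm at most $\lambda_0^{-1}$. Since $\E[xx^\top]\preceq CI$ and $\alpha$ is small,
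\[
|a_2|\le C\alpha R\le R/(2\alpha),\qquad\E\|\Pi x\|_2^2\le C\alpha^2R^2\le R^2/8 .
\]
So the lemma applies and gives (S1), with slope $\sigma=\kappa s^2$.

For $u\ge1$, apply \eqref{eq:hw} to $H_1$ with $t=uR/\alpha$, using $\|H_1\|_F\le1$ and $\|H_1\|_\op\le2/(\alpha R)$. Apply it also to $\Pi$ with $t=uR^2/8$, using $\|\Pi\|_F\le R$. Together these give $P_\theta(N>u)\le4e^{-cuR^2}$, which is (S2) for large $\Lambda$.

Finally, $H_1$, $H_2$ and $H_2^2$ have Frobenius norm at most $1$, and $\E\|H_2x\|_2^2\le C$. By \eqref{eq:hw}, the twelfth moments of $F_1$, $F_2$ and $\|H_2x\|_2$ are bounded independently of $\kappa$ and $\Lambda$. This gives (S3). \qed

\subsection{Proof of Proposition~\ref{prop:sat2}}

On $\{0,1\}^M$ we have $\langle v,x\rangle=x^\top Hx$ for $H=\operatorname{diag}(v)$. Consider any application of Lemma~\ref{lem:quad} with $v\in V_\nu$, $a_j=\E_Q[x^\top H_jx]$, $\alpha\le1/2$ and $R\ge4$. Let $I=\{i:|v_i|>\lambda_0\}$. Then
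\[
|a_2|\le1/\lambda_0\le R/(2\alpha),\qquad\|\Pi x\|_2^2=\sum_{i\in I}x_i,\qquad\gamma:=\sum_{i\in I}\nu_i\le\lambda_0^{-2}=\alpha^2R^2/4 .
\]
Setting one coordinate to $1$ changes each of $F_1$, $F_2$, $\|\Pi x\|_2^2$ and $\|H_2x\|_2^2$ by at most $1$. Apply \eqref{eq:bennett} under $Q$ to $F_1$ with $t=uR/(2\alpha)$, and to $\|\Pi x\|_2^2-\gamma$ with $t=uR^2/8$. For every $Q'\in\cQ$ and $u\ge1$, we get
\begin{equation}\label{eq:tail}
Q'(N>u)\le2\exp\Big(-\frac{uR^2}{8}\ln(1+\alpha^{-2})\Big)+2\exp\Big(-\frac{uR^2}{16}\ln\Big(1+\frac{R^2}{8\gamma}\Big)\Big).
\end{equation}
The first term is absent if $H_1=0$. Also, $F_1$, $F_2$ and $\|H_2x\|_2^2$ are sums of independent terms bounded by $1$, whose means and variances under $Q$ are at most $1$. So \eqref{eq:bennett} gives the moment bounds in (S3). It remains to choose parameters for which \eqref{eq:tail} is at most $4\eps^{20u}$.

\paragraph{Case $k\le L^{2/5}$.}
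Take $R=\Lambda\sqrt{L/\ln L}$ and $\alpha=\kappa s$. Then $\alpha\le L^{-1/20}$, so both logarithms in \eqref{eq:tail} are $\Omega(\ln L)$. The slope is $\kappa k^2\ln L/(\Lambda^2L)$.

\paragraph{Case $k>L^{2/5}$.}
Write $v=v'+v''$, where $v'$ keeps the entries of magnitude above $L^{-1/4}$.

For $v''$, take $R=\Lambda\sqrt L$ and $\alpha=\kappa$. The hypothesis $\alpha^2\|H\|_\op\le\kappa s^2$ holds because $s^2\ge L^{-1/5}/\Lambda^2\ge L^{-1/4}$. Both logarithms in \eqref{eq:tail} are at least $1$. The slope is $\kappa k/(\Lambda\sqrt L)$.

For $v'$, use the lemma with $k'=\min\{k,\lfloor\sqrt{L/\ln L}\rfloor\}$ in place of $k$, with $R=\Lambda\sqrt{L/\ln L}$ and $\alpha=\kappa k'/R$. Now $\lambda_0=2/(\kappa k')<L^{-1/4}$, so $H_1=0$. Also $\gamma\le\sqrt L$, so the remaining logarithm is $\Omega(\ln L)$. The slope is $\kappa(k'/R)^2=\Omega(\kappa\min\{1,k^2\ln L/L\})$.

Scale down the polynomial with the larger slope so that the two slopes agree, and add the polynomials. Take the maximum of the two functions $N$ and the sum of the two functions $E$. The result satisfies (S1)--(S3). \qed

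\appendix

\section{Omitted Proofs}

\subsection{The Coarse Estimate}

Part (a) below is the filtering algorithm of~\cite{DKKLMS16,DKKLMS17}. Part (b) follows the approach of~\cite{ADKL25}. We include a proof in the SQ model.

\begin{lemma}\label{lem:warm}
Let $\dtv(D,P)\le\eps$ and $\mu=\E_PT$. An SQ algorithm with complexity and running time $\poly(M/\eps)$ finds:
\begin{itemize}
\item[(a)] a vector $\nu$ with $\|\mu-\nu\|_2=O(\sqrt\eps)$, if $P=P_\theta$ with $\theta\in\Omega$;
\item[(b)] a vector $\nu\in[\eps/M,2/3]^M$ with $\|\mu-\nu\|_\nu=O(\sqrt\eps)$, if $T(x)=x$, $P=\Ber_\mu$ and $\mu\in[0,0.6]^M$.
\end{itemize}
\end{lemma}
\begin{proof}
Write $D=G+B$ with $G=\min\{D,P\}$, so $B$ has mass at most $\eps$. Write $G[\phi]=\sum_xG(x)\phi(x)$, and similarly for other measures. We maintain weights $w(x)\in[0,1]$, initially $1$, with $G[1-w]\le B[1-w]$. Then $D[1-w]\le2\eps$. Let $D_w$ be $wD$ normalized. Both $D_w$ and $P$ dominate $wG$, so $\dtv(D_w,P)\le2\eps$.

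In each round, estimate the first two moments of $T$ under $D_w$ to accuracy $1/\poly(M/\eps)$. Choose $\nu$ with $\|\nu-\E_{D_w}T\|_1\le2\eps$, in case (b) with all $\nu_i\ge\eps/M$. Let $\Delta$ be the error of $\nu$ in the relevant norm. Let $\mathcal Y$ be the set of matrices $Y\succeq0$ with $\operatorname{tr}Y\le1$ in case (a), and with all $Y_{ii}\le1$ and $\sum_i\nu_iY_{ii}\le1$ in case (b). For $Y\in\mathcal Y$,
\begin{equation}\label{eq:Y}
(\mu-\nu)^\top Y(\mu-\nu)\le\Delta^2,\qquad\langle Y,\Cov_P(T)\rangle\le C(1+\Delta).
\end{equation}
The first bound holds because $v=Yu/\sqrt{u^\top Yu}$ has $v_i^2\le Y_{ii}$ for any $u$ with $u^\top Yu>0$. In case (b), the second holds because $\operatorname{diag}(Y)\in V_\nu$, so $\sum_iY_{ii}\mu_i\le1+\Delta$.

Put $\phi_Y=(T-\nu)^\top Y(T-\nu)$ and $\lambda=\max_{Y\in\mathcal Y}\E_{D_w}\phi_Y$. Two real random variables at total variation distance at most $2\eps$ have means within $O(\sqrt\eps)$ times the sum of their standard deviations. Apply this to $\langle v,T\rangle$, where $v$ is a dual unit vector attaining $\Delta$, so that $vv^\top\in\mathcal Y$. This gives $\Delta\le2\eps+O(\sqrt\eps)(\sqrt\lambda+\sqrt{1+\Delta})$, and hence $\Delta^2=O(\eps(1+\lambda))$.

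By semidefinite programming, estimate $\lambda$ to within $1$ and find $Y\in\mathcal Y$ with $\E_{D_w}\phi_Y\ge\lambda-1$. If the estimate is below a large constant, output $\nu$. Otherwise \eqref{eq:Y} gives $(wG)[\phi_Y]\le\E_P\phi_Y\le\lambda/4$, while $(wD)[\phi_Y]\ge\lambda/2$. Since $0\le\phi_Y\le9M^2$, the update $w\leftarrow w(1-\phi_Y/(9M^2))$ preserves the invariant. It removes mass $\Omega(M^{-2})$, so there are $O(M^2)$ rounds.
\end{proof}

\subsection{Implementation}\label{app:impl}

\paragraph{Statistical Queries}
Represent $p\in\cP$ by its Fourier coefficients, so that $\cP$ is a Euclidean ball in dimension at most $(M+1)^{8k}$. In our applications, projection onto $\cH$ is a second-order cone program of polynomial size. The diameters of $\cH$ and $\cP$, and the norms of the partial supergradients of $\Phi$, are at most some $\Gamma=\poly(M^k/\eps)$. For \Prod\ this uses $\nu_i\ge\eps/M$.

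Run projected gradient descent in $h$ and ascent in $p$ for $O(\Gamma^4/\eps^2)$ steps. The average of the $h$-iterates is then $\eps/2$-optimal~\cite{NJLS09}. The underlying regret bound increases by only $O(\Gamma\zeta)$ if the gradients have Euclidean error $\zeta$ (compare~\cite{FGV17}), or if the maximum over $\cQ$ in the penalty is attained only to within $\zeta$. We take $\zeta=c\eps/\Gamma$.

The first term of $\Phi$ has a supergradient with coordinates $\E_D[\mathbf 1_{p<1}\chi_A]$, where $\chi_A$ is a Fourier character. Each coordinate is one statistical query. Every other quantity is an expectation, under a known distribution in $\cQ$, of a function bounded by $\poly(M^k/\eps)$, and we estimate it by sampling. The likelihood maximization in Section~\ref{sec:exp} is done by the same gradient method. For \Mean, a query to the randomized data is simulated by averaging the query over $\poly(M^k/\eps)$ fresh random sign vectors.

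\paragraph{Strong Contamination}
Let $D$ and $\widehat P$ be the empirical distributions of the corrupted and the clean sample, so $\dtv(D,\widehat P)\le\eps$. For \Mean, the same random signs are applied to both samples. We answer all queries exactly on $D$.

With $\poly(M^k/\eps)$ samples, two events hold with high probability, and both are invariant under coordinate flips. First, the first two moments of $T$ under $\widehat P$ and $P$ agree entrywise to within $\eps/M^6$. Then \eqref{eq:Y} holds for $\widehat P$, and the proof of Lemma~\ref{lem:warm} applies with $\widehat P$ in place of $P$. Second, by the VC inequality, $\widehat P$ and $P$ agree to within $\eps$ on all sets $\{p>t\}$ with $\deg p\le8k$. Since $\bar p=\int_0^1\mathbf 1_{p>t}\,dt$, this gives \eqref{eq:close}. The rest of the analysis is unchanged.

\subsection{Proof of Corollary~\ref{cor:main}}

Let $c\le1\le C$ be the constants of Theorem~\ref{thm:main}. Each rate satisfies $\rho(k)/t^2\le\rho(tk)\le\rho(k)/t$ for $t\ge1$, and $\rho(\sqrt L)\le2$. For suitable $c',C'$, the integers $\lfloor ck^*\rfloor$ and $\lceil Ck^*\rceil$ therefore lie in $[1,\sqrt L]$. Part (b) with $k=\lceil Ck^*\rceil$ gives the upper bound.

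For the lower bound, changing one bias or one edge weight by $\Theta(\delta)$ gives two models at distance more than $2\delta$ in the error metric and $O(\delta)$ in total variation. So the tolerance must be $O(\delta)$, and the complexity is at least $\eps^{-1/2}$. If $M<L^2$, this suffices, because $M^{k^*}\le e^{2\sqrt L\ln L}\le1/\eps$. If $M\ge L^2$, part (a) with $k=\lfloor ck^*\rfloor$ shows that the complexity is also at least $M^{k/10}$. The larger of the two bounds is $(M^{k^*}/\eps)^{\Omega(1)}$. \qed

\begin{thebibliography}{DKK$^+$17}\small

\bibitem[ADKL25]{ADKL25} A.~Arulandu, I.~Diakonikolas, D.~Kane, and J.~Li. Agnostic product mixed state tomography via robust statistics. arXiv:2510.08472.

\bibitem[AKPS19]{AKPS19} R.~Adamczak, M.~Kotowski, B.~Polaczyk, and M.~Strzelecki. A note on concentration for polynomials in the Ising model. \emph{Electron. J. Probab.}, 2019. arXiv:1809.03187.

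\bibitem[BE95]{BE95} P.~Borwein and T.~Erd\'elyi. \emph{Polynomials and Polynomial Inequalities}. Springer, 1995.

\bibitem[DKK$^+$16]{DKKLMS16} I.~Diakonikolas, G.~Kamath, D.~Kane, J.~Li, A.~Moitra, and A.~Stewart. Robust estimators in high dimensions without the computational intractability. \emph{FOCS}, 2016.

\bibitem[DKK$^+$17]{DKKLMS17} I.~Diakonikolas, G.~Kamath, D.~Kane, J.~Li, A.~Moitra, and A.~Stewart. Being robust (in high dimensions) can be practical. \emph{ICML}, 2017.

\bibitem[DKPZ21]{DKPZ21} I.~Diakonikolas, D.~Kane, T.~Pittas, and N.~Zarifis. The optimality of polynomial regression for agnostic learning under Gaussian marginals in the SQ model. \emph{COLT}, 2021.

\bibitem[DKS17]{DKS17} I.~Diakonikolas, D.~Kane, and A.~Stewart. Statistical query lower bounds for robust estimation of high-dimensional Gaussians and Gaussian mixtures. \emph{FOCS}, 2017. arXiv:1611.03473.

\bibitem[DKS18]{DKS18} I.~Diakonikolas, D.~Kane, and A.~Stewart. Learning geometric concepts with nasty noise. \emph{STOC}, 2018.

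\bibitem[DKS22]{DKS22} I.~Diakonikolas, D.~Kane, and Y.~Sun. Optimal SQ lower bounds for robustly learning discrete product distributions and Ising models. \emph{COLT}, 2022. arXiv:2206.04589.

\bibitem[DKSS21]{DKSS21} I.~Diakonikolas, D.~Kane, A.~Stewart, and Y.~Sun. Outlier-robust learning of Ising models under Dobrushin's condition. \emph{COLT}, 2021. arXiv:2102.02171.

\bibitem[DL88]{DL88} D.~Donoho and R.~Liu. The ``automatic'' robustness of minimum distance functionals. \emph{Ann. Statist.}, 1988.

\bibitem[FGR$^+$17]{FGR17} V.~Feldman, E.~Grigorescu, L.~Reyzin, S.~Vempala, and Y.~Xiao. Statistical algorithms and a lower bound for detecting planted cliques. \emph{J. ACM}, 2017.

\bibitem[FGV17]{FGV17} V.~Feldman, C.~Guzm\'an, and S.~Vempala. Statistical query algorithms for mean vector estimation and stochastic convex optimization. \emph{SODA}, 2017.

\bibitem[GLYZ19]{GLYZ19} C.~Gao, J.~Liu, Y.~Yao, and W.~Zhu. Robust estimation and generative adversarial nets. \emph{ICLR}, 2019. arXiv:1810.02030.

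\bibitem[Kea98]{Kearns98} M.~Kearns. Efficient noise-tolerant learning from statistical queries. \emph{J. ACM}, 1998.

\bibitem[KSV24]{KSV24} A.~Klivans, K.~Stavropoulos, and A.~Vasilyan. Learning constant-depth circuits in malicious noise models. arXiv:2411.03570.

\bibitem[NJLS09]{NJLS09} A.~Nemirovski, A.~Juditsky, G.~Lan, and A.~Shapiro. Robust stochastic approximation approach to stochastic programming. \emph{SIAM J. Optim.}, 2009.

\bibitem[O'D14]{OD14} R.~O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.

\end{thebibliography}

\end{document}
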